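\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fT}{\mathfrak T}
\newcommand{\I}{\mathfrak I}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\loc}{\mathrm{loc}}
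\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\numberwithin{equation}{section}

\begin{document}

\title{Continuum limit of the Dirac sea for quantum walks and Wilson fermions in external gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second quantized lattice Dirac fermions in $3+1$ dimensions, in real time, coupled to a smooth compactly supported $U(N)$ gauge field of arbitrary strength.
Our class of models contains Wilson's Hamiltonian and strictly local quantum walks without doublers.
We prove that, after subtraction of a local gauge invariant counterterm, the vacuum current and the vacuum-to-vacuum amplitude, including its phase, converge at the rate $a|\log a|$ as the lattice spacing $a$ tends to zero.
The limit is independent of the model and is Lorentz covariant.
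The outgoing state converges in trace norm with no subtraction.
For the conventional Dirac walk, in contrast, the induced current vanishes identically.
\end{abstract}

\section{Introduction}

Lattice Dirac fermions evolving in real time occur in two settings.
Wilson's Hamiltonian, coupled to a classical gauge field, is used to compute pair production and vacuum currents in strong fields \cite{HBG,KHB,TMB}.
Quantum walks (QWs), in which time is discrete as well \cite{BB,ANF}, are the one-particle sectors of the quantum cellular automata proposed for quantum electrodynamics (QED) \cite{EDMA}.
In both settings the vacuum is a filled Dirac sea, and one expects to recover the continuum quantum field as the spacing $a$ tends to zero.

For one particle with smooth data such a limit is known \cite{ANF,MS}.
The sea is a different problem, because it occupies all momenta up to $\pi/a$, where the lattice does not approximate the Dirac equation.
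In three space dimensions its response to a field diverges as $a\to0$, and it must be shown that the lattice leaves only local terms behind.
For QWs there is a second difficulty.
Energy is defined only modulo $2\pi$ per time step, so the sea has two surfaces.
Gupta and Short \cite{GS1,GS2} argued that the second surface can make the vacuum unstable, and raised the question whether a Dirac sea is viable in discrete time at all; see also \cite{Be}.

In this paper we settle the continuum limit for massive fermions in a prescribed gauge field $A$.
Let $Z_a[A]$ be the amplitude for the lattice vacuum to remain the vacuum.
In outline, we prove
\begin{equation}\label{rough}
e^{\im W_a[A]}Z_a[A]=Z_{\rm QED}[A]+O(a|\log a|),
\end{equation}
where $W_a$ is a local gauge invariant action and $Z_{\rm QED}$ is the renormalized amplitude in Minkowski space.
The corresponding statement holds for the current (see Theorems \ref{thm:1} and \ref{thm:2}).
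The field need not be small or abelian, and we do not rely on convergence of a perturbation series.

Subsection \ref{ss:lat} defines the lattice models and Subsection \ref{ss:cont} recalls the continuum theory.
The results are stated in Subsection \ref{ss:main}.
Section \ref{sec:pre} sets up a symbolic calculus that is uniform in $a$ and in the mass.
Section \ref{sec:p1} treats the current and Section \ref{sec:p2} the scattering amplitudes.

\subsection{Lattice Dirac fermions}\label{ss:lat}

Let $\alpha^1,\alpha^2,\alpha^3,\beta$ be anticommuting Hermitian $4\times4$ matrices with square $1$, and put $\alpha^0=1$.
Greek indices run over $0,\dots,3$, are summed when repeated, and are raised with the metric ${\rm diag}(1,-1,-1,-1)$.
Let $\cA$ be the space of smooth compactly supported potentials $A=(A_\mu)$ on $\R^{1+3}$ with values in the Hermitian $N\times N$ matrices.
We write
\begin{gather*}
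F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+\im[A_\mu,A_\nu],\qquad
\nabla_\mu=\partial_\mu+\im[A_\mu,\,\cdot\,],\\
\langle L,f\rangle=\int\tr(L^\mu f_\mu)\,dt\,dx .
\end{gather*}
The parallel transport $\cP_A(\gamma)\in U(N)$ along a curve $\gamma$ is obtained by solving $\dot\cP=-\im A_\mu(\gamma)\dot\gamma^\mu\cP$ with initial value $1$.
A gauge transformation is a smooth map $g:\R^{1+3}\to U(N)$ equal to $1$ outside a compact set.
It acts by $A^g=gAg^{-1}+\im(\partial g)g^{-1}$.

Fix $\theta>0$ and $\varepsilon_0\in(0,1]$.
For a mass $m>0$ and a spacing $0<a\le\varepsilon_0/m$, the time step is $\tau=\theta a$, and
\[
\cH_a=l^2(a\Z^3,\C^4\otimes\C^N),\qquad \|\psi\|^2=a^3\sum_x|\psi(x)|^2 .
\]
We describe one time step as a sum over paths.
Let $d\gamma$ be a measure on the polygonal paths $\gamma$ in $[0,\theta]\times\R^3$ that start at a point $(0,n_\gamma)$ with $n_\gamma\in\Z^3$ and end at $(\theta,0)$.
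Let $w_\gamma(\varepsilon)$ be $4\times4$ matrices, smooth in $\varepsilon\in[0,\varepsilon_0]$, such that
\begin{equation}\label{moments}
\int(1+|\gamma|)^K\|w_\gamma\|_{C^K}\,d\gamma<\infty\quad\text{for every }K,
\end{equation}
where $|\gamma|$ is the length.
The step from time $t$ to time $t+\tau$ is
\begin{equation}\label{step}
\big(U_a^A(t)\psi\big)(x)=\int w_\gamma(am)\otimes\cP_A\big((t,x)+a\gamma\big)\,\psi(x+an_\gamma)\,d\gamma .
\end{equation}
For $A=0$ this is the Fourier multiplier $u(a\xi,am)$, where
\[
u(k,\varepsilon)=\int w_\gamma(\varepsilon)e^{\im k\cdot n_\gamma}\,d\gamma,\qquad k\in\T^3=(\R/2\pi\Z)^3 .
\]

\begin{definition}\label{def:model}
We call \eqref{step} an \emph{admissible model} if the following hold.
\begin{itemize}
\item[(M1)] $U_a^A(t)$ is unitary for all $a,m,t$ and $A$.
\item[(M2)] $u(k,\varepsilon)=1-\im\theta(\alpha\cdot k+\beta\varepsilon)+O(|k|^2+\varepsilon^2)$ near $(k,\varepsilon)=0$.
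\item[(M3)] For $(k,\varepsilon)\ne0$, neither $1$ nor $-1$ is an eigenvalue of $u(k,\varepsilon)$.
\end{itemize}
\end{definition}

Condition (M3) excludes doublers, and also the pseudo-doublers of \cite{GS1,GS2} at quasi-energy $\pi/\tau$.
In the examples, $(T_j\psi)(x)$ is $\psi(x+ae_j)$ transported to $x$ along the edge at time $t$, and $Q$ is the transport from $(t,x)$ to $(t+\tau,x)$.
We put
\[
\cR_j=\alpha^j\frac{T_j-T_j^*}{2\im}-\beta\frac{T_j+T_j^*}{2},\qquad\text{so that}\quad\cR_j^*=\cR_j,\quad\cR_j^2=1 .
\]

\begin{example}[Wilson fermions]\label{ex:W}
Let $U_a^A(t)$ be the propagator over $[t,t+\tau]$ of the Hamiltonian
\[
A_0+m\beta+a^{-1}\sum_{j=1}^3(\cR_j+\beta).
\]
Its Dyson series around $A_0$ has the form \eqref{step} and satisfies \eqref{moments}.
Here $u=e^{-\im\theta h_W}$ with
\[
h_W=\sum_j\alpha^j\sin k_j+\beta\Big(\varepsilon+\sum_j(1-\cos k_j)\Big).
\]
The matrix $h_W^2$ is scalar and
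\begin{equation}\label{hW}
\varepsilon^2+\sum_j4\sin^2(k_j/2)\le h_W^2<64 .
\end{equation}
Hence the model is admissible for $\theta\le\pi/8$.
The current and the amplitudes defined below do not depend on $\theta$.
\end{example}

\begin{example}[A split-step QW]\label{ex:QW}
Let $\theta=\sin\vartheta$ and
\[
U_a^A(t)=Qe^{-\im\tau m\beta}C_1C_2C_3,\qquad
C_j=e^{-\im\vartheta\beta/2}(\cos\vartheta-\im\sin\vartheta\,\cR_j)e^{-\im\vartheta\beta/2}.
\]
This is a unitary operator of finite range.
For $A=0$ we have $C_j=1-\im\theta\alpha^jk_j+O(k_j^2)$, which gives (M2).
Also $u=1-\im\vartheta h_W+O(\vartheta^2(|k|+\varepsilon))$ for $k\in[-\pi,\pi]^3$.
By \eqref{hW}, (M3) holds for small $\vartheta>0$.
\end{example}

\begin{example}[The conventional Dirac walk]\label{ex:D}
Let $\theta=1$ and
\[
U_a^A(t)=Qe^{-\im am\beta}\prod_{j=1}^3\Big(\frac{1+\alpha^j}2T_j^*+\frac{1-\alpha^j}2T_j\Big).
\]
This is the minimally coupled form of the usual Dirac walk (see \cite{ANF,GS2}).
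It satisfies (M1) and (M2), but not (M3).
\end{example}

The \emph{Dirac sea} is the range of the spectral projection $P_a$ of $U_a^0$ onto the open upper half of the unit circle.
These are the states with quasi-energy in $(-\pi/\tau,0)$.
For $t,s\in\tau\Z$, let $\cU_a^A(t,s)$ be the propagator generated by \eqref{step}.
Choose lattice times $t_-$ before and $t_+$ after the support of $A$, and set
\begin{equation}\label{S}
\begin{gathered}
\Theta_a(t)=\cU_a^A(t,t_-)\cU_a^0(t_-,0),\qquad P_a^A(t)=\Theta_a(t)P_a\Theta_a(t)^*,\\
S_a[A]=\cU_a^0(0,t_+)\Theta_a(t_+).
\end{gathered}
\end{equation}
The operator $S_a[A]-1$ is of trace class.
Its second quantization $\hat S_a[A]$ is therefore defined with no ambiguity of phase.

\begin{definition}
For $A,A',f\in\cA$, the \emph{vacuum current} tested against $f$ and the \emph{vacuum functional} are
\begin{align*}
J_a[A](f)&=\Tr\Big(P_a\,\im S_a[A]^*\,\partial_sS_a[A+sf]\big|_{s=0}\Big),\\
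Z_a[A,A']&={\det}_{\Ran P_a}\big(P_aS_a[A]^*S_a[A']P_a\big).
\end{align*}
\end{definition}

If $\Omega_a$ is the filled sea, then $Z_a[A,A']=(\hat S_a[A]\Omega_a,\hat S_a[A']\Omega_a)$.
The amplitude in \eqref{rough} is $Z_a[0,A]$.

\subsection{The Dirac sea in Minkowski space}\label{ss:cont}

We use the subscript $a=0$ for the continuum.
On $\cH_0=L^2(\R^3,\C^4\otimes\C^N)$ consider
\[
\im\partial_t\psi=H^A(t)\psi,\qquad H^A(t)=\alpha\cdot D+\beta m+\alpha^\mu A_\mu(t),\qquad D=-\im\partial_x .
\]
Its propagator $\cU_0^A(t,s)$ is bounded on every Sobolev space.
Let $P_0$ be the negative spectral projection of $H^0$, and define $\Theta_0$, $P_0^A$ and $S_0$ by \eqref{S}.
Now $S_0[A]-1$ is in general not of trace class, so the phase of $\hat S_0[A]$ and the current need a renormalization \cite{LM,DM}.

A \emph{monomial} is an ordered product $M[A]$ of matrices $\partial_{t,x}^{\bi}A_\mu$, all evaluated at one point.
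Each factor contributes $1+|\bi|$ to its \emph{weight} $|M|$.
The empty product has weight $0$.

We recall the point-splitting definition of the current \cite{SV,Za,SZ}.
The Hadamard parametrix $\mathcal K^A$ is obtained by applying a Dirac operator to
\[
\mathsf v_0\,\mathsf s^{-1}+\sum_{k\ge1}\mathsf v_k\,\mathsf s^{k-1}\log\mathsf s ,
\]
truncated at a high order, where $\mathsf s$ is the squared Minkowski distance.
The $\mathsf v_k$ solve the Hadamard transport equations.
Consequently the Taylor coefficients of order $j$ of $\mathsf v_k$ at the diagonal are combinations of monomials of weight at most $2k+j$.
The in-vacuum is a Hadamard state, so the equal-time kernel of $P_0^A-\mathcal K^A$ is continuous across the diagonal.
The \emph{Hadamard current}
\[
J_H^\mu[A](t,x)=\tr_{\C^4}\alpha^\mu\big(P_0^A-\mathcal K^A\big)(t;x,x)
\]
is covariant under gauge transformations and proper orthochronous Poincar\'e transformations.
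We use these facts only to identify our limit, and not to prove convergence.

A current $J$ determines the phases as follows.
Given $A,A'\in\cA$, let $A_s=(1-s)A$ for $0\le s\le1$ and $A_s=(s-1)A'$ for $1\le s\le2$.
For $a\ge0$ put
\begin{equation}\label{XY}
X_a(s)=\im S_a[A_s]^*\partial_sS_a[A_s],\qquad\partial_sY_a=-\im Y_aP_aX_aP_a,\qquad Y_a(0)=1 .
\end{equation}
The renormalized vacuum functional is
\begin{equation}\label{Z0}
Z[A,A']={\det}_{\Ran P_0}\big(P_0S_0[A]^*S_0[A']P_0Y_0(2)^*\big)\exp\Big(-\im\int_0^2\langle J[A_s],\partial_sA_s\rangle\,ds\Big).
\end{equation}
We will see that the determinant exists.
Since $Y_0$ is unitary and commutes with $P_0$,
\[
|Z[0,A]|^2=\det\big(1-P_0S_0[A]^*(1-P_0)S_0[A]P_0\big),
\]
which is the usual probability that no pair is created.

\subsection{Main results}\label{ss:main}

Let $\T_a=[-\pi/a,\pi/a]^3$ and $\T_0=\R^3$.
The Shannon interpolation $\I_a:\cH_a\to\cH_0$ sends $\psi$ to the unique function that agrees with $\psi$ on $a\Z^3$ and has Fourier support in $\T_a$.
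It is an isometry.
For an operator $T_a$ on $\cH_a$ we write $\widetilde T_a=\I_aT_a\I_a^*$.
The trace norm is denoted by $\|\cdot\|_1$.
For $\delta>0$ we put $A_\delta(t,x)=\delta A(\delta t,\delta x)$.

In the two theorems we fix an admissible model and $m>0$, and we let $0<a\le\min(\varepsilon_0/m,1/2)$.
The constant $C$ depends on the model, on $m$, and on the supports and finitely many derivatives of the fields.

\begin{theorem}\label{thm:1}
There are a current $J[A]$ and a tensor $b$, both independent of the model, and real coefficients
\[
\rho_a^\mu=O(a^{-3}),\qquad\kappa_a^{\mu\nu\rho}=O(a^{-1}),\qquad z_a^{\mu\nu\rho\sigma}=b^{\mu\nu\rho\sigma}\log\frac1a+O(1),
\]
independent of the fields, with the following property.
If
\begin{equation}\label{L}
L_a^\mu[A]=\rho_a^\mu+\kappa_a^{\mu\nu\rho}F_{\nu\rho}+z_a^{\mu\nu\rho\sigma}\nabla_\nu F_{\rho\sigma},
\end{equation}
then for all $A,f\in\cA$
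\begin{equation}\label{main1}
\big|J_a[A](f)-\langle L_a[A],f\rangle-\langle J[A],f\rangle\big|\le Ca|\log a| .
\end{equation}
Moreover $J^\mu=J_H^\mu+c\,\nabla_\nu F^{\nu\mu}$, where $c$ is the unique constant for which $\langle J[A_\delta],f_\delta\rangle\to0$ as $\delta\to0$ for all $A$ and $f$.
\end{theorem}

The last condition is the on-shell normalization of the charge.
From now on $Z$ is given by \eqref{Z0} with this $J$.
We define the local action
\[
W_a[A]=\int_0^1\langle L_a[sA],A\rangle\,ds .
\]

\begin{theorem}\label{thm:2}
For all $A,A'\in\cA$,
\begin{gather}
\big\|\I_a\big(S_a[A]P_aS_a[A]^*-P_a\big)\I_a^*-\big(S_0[A]P_0S_0[A]^*-P_0\big)\big\|_1\le Ca,\label{main2}\\
\big|e^{\im(W_a[A']-W_a[A])}Z_a[A,A']-Z[A,A']\big|\le Ca|\log a| .\label{main3}
\end{gather}
The derivative of $W_a$ is $L_a$, and $W_a[A^g]=W_a[A]$ for $g=e^{\im\varphi}$ with $\varphi$ smooth, Hermitian and compactly supported.
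\end{theorem}

\begin{corollary}\label{cor:W}
For Wilson fermions the counterterm consists of the charge density of the sea, a permittivity and a permeability.
With summation over $j$ in the first formula and over $k$ in the second,
\[
L_a^0=2a^{-3}+z_a^E\nabla_jF^{j0},\qquad L_a^j=z_a^E\nabla_0F^{0j}+z_a^B\nabla_kF^{kj}.
\]
\end{corollary}

\begin{remark}
By \eqref{main2}, the expected number of created pairs converges to its continuum value, and none of them remain at the lattice scale.
The functional $Z$ is Poincar\'e invariant, because $J$ is covariant and the Poincar\'e group acts by unitaries that commute with $P_0$ and intertwine the scattering operators.
Thus the breaking of Lorentz symmetry by the lattice survives only in $W_a$.
The tensor $b$ is computed from continuum quantities alone and gives the usual logarithmic charge renormalization.
We do not need its value.
\end{remark}

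Some condition such as (M3) is necessary.

\begin{proposition}\label{prop:D}
For the conventional Dirac walk of Example \ref{ex:D},
\[
J_a[A](f)=2\sum_{x\in a\Z^3}\int\tr f_0(t,x)\,dt\qquad\text{for every }A\in\cA .
\]
\end{proposition}

So the sea of this walk has no vacuum polarization at all, although its one-particle continuum limit is correct.
No local counterterm can repair this, since the linear part of the true current is already nonlocal \cite{Se,Ue}.

Convergence results for lattice fermion loops in four dimensions are known in Euclidean signature.
Reisz's power counting theorem \cite{Re} applies order by order in perturbation theory.
Hsu \cite{Hs} compares the overlap and continuum Weyl determinants on a four-torus for small smooth fields.
Liu \cite{Li} extends this comparison, with rates, to fields for which the Dirac operator has a uniform gap.
Those proofs work with the inverse of an elliptic operator.
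They do not continue to real time, since a compactly supported field has no analytic continuation and a QW does not come with a Euclidean action.
The real-time studies \cite{HBG,KHB,TMB} are numerical.
To our knowledge, Theorems \ref{thm:1} and \ref{thm:2} are new already for Wilson fermions in an electromagnetic field.
We do not treat massless fermions, back-reaction, or a quantized gauge field.

The proof rests on a superadiabatic approximation of $P_a^A(t)$, constructed by the recursion of Nenciu \cite{Ne} and Panati, Spohn and Teufel \cite{PST}.
Here the small parameter is the inverse energy, and the estimates are uniform from the mass scale up to the cutoff.
In the continuum, subtracting its first terms is the adiabatic regularization of Parker and Fulling \cite{PF}.
As in Maeda and Suzuki \cite{MS}, we let the variable $x$ in \eqref{step} range over the continuum and compare the two Hilbert spaces by Shannon interpolation.
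Formula \eqref{Z0} is a version of the parallel transport used to fix the phase in \cite{LM}.

\section{Preliminary}\label{sec:pre}

By a choice of the unit of length we may assume $m\ge1$.
We regard both $m\ge1$ and $a\in[0,\varepsilon_0/m]$ as parameters.
Constants in $\lesssim$ are independent of $a$ and $m$, while those in $\lesssim_m$ may depend on $m$.
Put
\[
\lambda_a(\xi)=\Big(m^2+\sum_j\frac4{a^2}\sin^2\frac{a\xi_j}2\Big)^{1/2},\qquad\lambda_0(\xi)=(m^2+|\xi|^2)^{1/2}.
\]
Then $a\lambda_a\le4$, and $\lambda_a$ is comparable to $\lambda_0$ on $\T_a$.
Since $\lambda_a\ge1$ is $1$-Lipschitz,
\begin{equation}\label{peetre}
\lambda_a(\xi+\eta)^d\le(1+|\eta|)^{|d|}\lambda_a(\xi)^d,\qquad d\in\R .
\end{equation}

\begin{definition}
Consider a family of smooth matrix valued functions
\[
q_a(t,x,\xi)=q_a^\infty(\xi)+q_a^\loc(t,x,\xi),\qquad x,\xi\in\R^3,
\]
which depend also on $m$ and are $2\pi/a$-periodic in $\xi$ when $a>0$.
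We write $q\in S^d$ if, for all $\bi,\bj,K$,
\begin{align}
|\partial_{t,x}^{\bi}\partial_\xi^{\bj}q_a^\loc|&\lesssim\langle x\rangle^{-K}\lambda_a^{d-|\bj|},\label{S1}\\
|\partial_{t,x}^{\bi}\partial_\xi^{\bj}(q_a^\loc-q_0^\loc)|&\lesssim a\langle x\rangle^{-K}\lambda_0^{d+1-|\bj|}\qquad\text{for }|\xi|\le2/a,\label{S2}
\end{align}
and $q^\infty$ satisfies the same bounds with $K=0$.
We call $q$ \emph{localized} if $q^\infty=0$.
\end{definition}

Where $a\lambda_0$ is bounded below, \eqref{S2} follows from \eqref{S1}.
Note also that $aS^d\subset S^{d-1}$.
Writing $q_a^\loc=\int e^{\im x\cdot\eta}\hat q_a(\eta,\xi)\,d\eta$, with $t$ suppressed, we define on $\cH_a$, for $a\ge0$,
\begin{equation}\label{Op}
\Op_a(q)=q_a^\infty(D)+\int_{\R^3}e^{\im x\cdot\eta}\hat q_a(\eta,D)\,d\eta .
\end{equation}
The identity $c(D)e^{\im x\cdot\eta}=e^{\im x\cdot\eta}c(D+\eta)$ holds on the lattice as in the continuum.
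It gives $\Op_a(q)\Op_a(r)=\Op_a(q\#r)$, where $\#=\#_1$ and
\[
(q\#_sr)(x,\xi)=q(x,\xi)r^\infty(\xi)+\int e^{\im x\cdot\eta}q(x,\xi+s\eta)\hat r(\eta,\xi)\,d\eta .
\]

\begin{lemma}\label{lem:comp}
If $q\in S^d$ and $r\in S^{d'}$, then $q\#r\in S^{d+d'}$ and $(q\#r)^\infty=q^\infty r^\infty$.
For $l\ge1$, the symbol
\[
q\#r-\sum_{|\bj|<l}\frac1{\bj!}\,\partial_\xi^{\bj}q\,D_x^{\bj}r
\]
is localized and belongs to $S^{d+d'-l}$.
The bounds \eqref{S1} for these symbols require only the bounds \eqref{S1} for $q$ and $r$.
\end{lemma}

\begin{proof}
We show that $q\#_sr\in S^{d+d'}$ uniformly in $s\in[0,1]$.
The function $\hat r$ and its derivatives decay rapidly in $\eta$.
Hence \eqref{S1} follows from \eqref{peetre}, with the decay in $x$ obtained by integration by parts in $\eta$.

It suffices to check \eqref{S2} for $|\xi|\le1/a$.
In the region $|\eta|\le1/a$ we write
$q_a\hat r_a-q_0\hat r_0=(q_a-q_0)\hat r_a+q_0(\hat r_a-\hat r_0)$
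and use \eqref{S2} and \eqref{peetre}.
In the region $|\eta|>1/a$ we estimate the two products separately, and the decay of $\hat r$ supplies the factor $a$.

By Taylor's formula, the difference in the statement equals
\[
\sum_{|\bj|=l}\frac l{\bj!}\int_0^1(1-s)^{l-1}(\partial_\xi^{\bj}q)\#_s(D_x^{\bj}r)\,ds ,
\]
and the last assertions follow.
\end{proof}

We next describe the dependence on $\xi$ of the symbols that will occur.
Let $\mathbb B$ be the compact manifold with corners obtained from $\T^3\times[0,\varepsilon_0]$ by introducing polar coordinates $(k,\varepsilon)=r\omega$ at the origin and adding the face $r=0$.
A \emph{coefficient of order $d$} is a family of $4\times4$ matrices
\begin{equation}\label{coef}
c_a(\xi)=\lambda_a(\xi)^d\phi(a\xi,am),\qquad c_0(\xi)=\lambda_0(\xi)^d\,\phi\big|_{r=0,\ \omega=(\xi,m)/\lambda_0},
\end{equation}
with $\phi$ smooth on $\mathbb B$.

\begin{lemma}\label{lem:coef}
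Coefficients of order $d$ belong to $S^d$.
Orders add under multiplication.
Both $\partial_{\xi_j}$ and multiplication by $a$ lower the order by one.
\end{lemma}

\begin{proof}
We have $a\lambda_a=\varrho(a\xi,am)$, where $\varrho^2=\varepsilon^2+\sum_j4\sin^2(k_j/2)$.
Near the face $r=0$ the function $\varrho/r$ is smooth, and it equals $1$ on that face.
Hence $\varrho$ and $\partial_{k_j}\varrho$ are smooth on $\mathbb B$, and $\varrho\,\partial_{k_j}$ is a smooth vector field tangent to the face.
This gives the statements about orders.
It remains to check \eqref{S1} and \eqref{S2} for $\bj=0$.
The first holds because $\phi$ is bounded.
The second holds because $(\varrho/r)^d\phi$ is Lipschitz in $r=a\lambda_0$ for small $r$.
\end{proof}

From now on monomials may also contain the test field $f$, which is given the same weight as $A$.
A \emph{formal symbol of order $d$} is a series $\sum_{n\ge0}q^{(n)}$ with
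\[
q^{(n)}=\sum_{|M|=n}c_M\otimes M,\qquad c_M\text{ a coefficient of order }d-n .
\]
In algebraic operations we treat the monomials as free noncommutative words.
A symbol $q\in S^d$ has this \emph{expansion} if $q-\sum_{n\le l}q^{(n)}$ is localized and in $S^{d-l-1}$ for every $l\ge0$.
Put
\[
q^+(t)=q(t+\tau),\qquad\mathsf dq(t)=\int_0^1\partial_tq(t+s\tau)\,ds ,
\]
so that $\tau\,\mathsf dq=q^+-q$.
Suppose that $q$ and $r$ have expansions of orders $d$ and $d'$.
By Lemmas \ref{lem:comp} and \ref{lem:coef}, Taylor's formula in $t$, and $aS^d\subset S^{d-1}$, the symbols $q\#r$, $q^+$ and $\mathsf dq$ have expansions of orders $d+d'$, $d$ and $d+1$.
They are obtained by sorting
\[
\sum_{\bj}\frac1{\bj!}\partial_\xi^{\bj}q\,D_x^{\bj}r,\qquad\sum_{j\ge0}\frac{\tau^j}{j!}\partial_t^jq,\qquad\sum_{j\ge1}\frac{\tau^{j-1}}{j!}\partial_t^jq
\]
according to weight.

\begin{lemma}\label{lem:norm}
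Suppose that $q$ satisfies the bounds \eqref{S1}.
\begin{itemize}
\item[(i)] For each real $s$, we have $\|\lambda_a(D)^{-s}\Op_a(q)\lambda_a(D)^{s-d}\|\lesssim1$.
\item[(ii)] If $q$ is localized and $d\le-4$, then $\|\Op_a(q)\|_1\lesssim m^{d+3}$ and
\begin{equation}\label{trace}
\Tr\Op_a(q)=a^3\sum_{x\in a\Z^3}\int_{\T_a}\tr q_a(x,\xi)\,\frac{d\xi}{(2\pi)^3}.
\end{equation}
For $a=0$ the sum $a^3\sum_x$ is replaced by $\int dx$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:comp} reduces (i) to $s=d=0$, where it is immediate from \eqref{Op}.
For (ii), write $\Op_a(q)$ as the product of
\[
\langle x\rangle^{-2}\lambda_a(D)^{d/2}\qquad\text{and}\qquad\lambda_a(D)^{-d/2}\langle x\rangle^2\Op_a(q).
\]
Both factors have symbols bounded by $C\langle x\rangle^{-2}\lambda_a^{d/2}$.
By Plancherel's theorem, the squares of their Hilbert--Schmidt norms are $\lesssim\int_{\T_a}\lambda_a^d\,d\xi\lesssim m^{d+3}$.
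Formula \eqref{trace} is the sum, or the integral, of the kernel over the diagonal.
\end{proof}

For fixed $a>0$ the weight $\lambda_a$ is bounded, so every localized symbol gives a trace class operator.

To compare $a>0$ with $a=0$ we fix $m$, put $\Lambda=m^2-\Delta$, and introduce two classes of families $T=(T_a)_{a\ge0}$ of bounded operators.
\begin{itemize}
\item $T\in\fB$ if $\|T_a\|\lesssim_m1$, both $T_0$ and $T_0^*$ are bounded on $H^2$, and
\begin{equation}\label{B}
\|(\widetilde T_a-T_0)\Lambda^{-1}\|+\|\Lambda^{-1}(\widetilde T_a-T_0)\|\lesssim_ma .
\end{equation}
\item $T\in\fT$ if $\Lambda T_0$ and $T_0\Lambda$ are of trace class and $\|\widetilde T_a-T_0\|_1\lesssim_ma$.
\end{itemize}
Both classes are closed under adjoints.
The identity
\[
\widetilde T_a\widetilde T_a'-T_0T_0'=\widetilde T_a(\widetilde T_a'-T_0')+(\widetilde T_a-T_0)\Lambda^{-1}\,\Lambda T_0'
\]
shows that $\fB\fB\subset\fB$ and $\fB\fT\subset\fT$, and hence $\fT\fB\subset\fT$.
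When the operators depend on times, the estimates are understood to hold uniformly over lattice times in a bounded interval.

\begin{lemma}\label{lem:shannon}
Let $q\in S^d$ and $T_a=\Op_a(q)$.
If $d\le1$, then \eqref{B} holds.
If $d\le0$, then $T\in\fB$.
If $q$ is localized and $d\le-6$, then $T\in\fT$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\{|k|<1\})$ with $\chi=1$ for $|k|\le1/2$.
Put
\[
q^\flat=\chi(a\xi)\big(q_a^\infty+\chi(aD_x)q_a^\loc\big),
\]
and let $q^\sharp$ be its periodization in $\xi$.
The operator $\Op_0(q^\flat)$ vanishes on the orthogonal complement of $\Ran\I_a$.
For $\psi\in\cH_a$, the function $\Op_0(q^\flat)\I_a\psi$ has Fourier support in $\{|\xi|\le2/a\}\subset\T_a$, and it agrees with $\Op_a(q^\sharp)\psi$ on the lattice.
Therefore
\[
\I_a\Op_a(q^\sharp)\I_a^*=\Op_0(q^\flat).
\]
It follows that
\[
\widetilde T_a-T_0=\I_a\Op_a(q_a-q^\sharp)\I_a^*+\Op_0(q^\flat-q_0).
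\]
We have $a\lambda_0\ge1/2$ on the support of $1-\chi(a\xi)$, and $1-\chi(aD_x)$ is $O(a)$ on the Schwartz space.
Together with \eqref{S2}, this shows that $(q_a-q^\sharp)/a$ and $(q^\flat-q_0)/a$ satisfy \eqref{S1} with order $d+1$, for the weights $\lambda_a$ and $\lambda_0$ respectively.
All three claims now follow from Lemmas \ref{lem:comp} and \ref{lem:norm}, since the two weights are comparable on $\T_a$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $L[A]=\sum_{|M|\le3}l_MM[A]$ with scalars $l_M$, and suppose that $L[A^g]=gL[A]g^{-1}$ for all $A$ and $g$.
Then
\[
L[A]=\rho+\kappa^{\nu\rho}F_{\nu\rho}+z^{\nu\rho\sigma}\nabla_\nu F_{\rho\sigma},
\]
where $\rho$, $\kappa$ and $z$ are fixed linear combinations of the $l_M$ with $|M|=0$, $2$ and $3$ respectively.
\end{lemma}

\begin{proof}
Fix a point and choose $g$, equal to $1$ there, such that $A^g$ is in the radial gauge near that point.
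At the point,
\[
A_\rho^g=0,\qquad\partial_\nu A_\rho^g=\tfrac12F_{\nu\rho},\qquad\partial_\nu\partial_\sigma A_\rho^g=\tfrac13(\nabla_\nu F_{\sigma\rho}+\nabla_\sigma F_{\nu\rho}).
\]
A monomial of weight at most $3$ with two or more factors contains an undifferentiated potential, so it vanishes there.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

Fix an admissible model and $A,f\in\cA$.
Differentiating the product of the time steps gives
\begin{equation}\label{X}
\begin{gathered}
\im S_a^*\,\partial_sS_a[A+sf]\big|_{s=0}=\tau\sum_{t\in\tau\Z}\Theta_a(t)^*V_a(t)\Theta_a(t),\\
V_a(t)=\frac\im\tau\,U_a^A(t)^*\,\partial_sU_a^{A+sf}(t)\big|_{s=0}.
\end{gathered}
\end{equation}
Only times in a bounded interval contribute, and
\begin{equation}\label{Jsum}
J_a[A](f)=\tau\sum_{t\in\tau\Z}\Tr\big(V_a(t)P_a^A(t)\big).
\end{equation}
The main step is to split $P_a^A(t)$ into a part that depends locally on $A$ and a trace class part.

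\begin{proposition}\label{prop:sea}
There is a formal symbol $\sum p^{(n)}$ of order $0$, with $\Op_a(p^{(0)})=P_a$, whose terms at $a=0$ do not depend on the model.
If
\[
\bar p=\sum_{n\le8}p^{(n)},\qquad R_a(t)=P_a^A(t)-\Op_a(\bar p(t)),
\]
then $\|R_a(t)\|_1\lesssim m^{-5}$ and $R(t)\in\fT$.
Moreover $\Lambda R_0(t)\Lambda$ is of trace class, and $R_0(t)$ is locally Lipschitz in $t$ in the trace norm.
\end{proposition}

We need three lemmas for its proof.

\begin{lemma}\label{lem:h}
We have $U_a^A=1-\im\tau\Op_a(h)$ and $V_a=\Op_a(v)$, where $h$ and $v$ have expansions of order $1$ and
\[
h_a^{(0)}=\frac\im\tau\big(u(a\xi,am)-1\big),\qquad v^{(0)}=0 .
\]
At $a=0$ the symbols and their expansions reduce to
\[
h_0=\alpha\cdot\xi+\beta m+\alpha^\mu A_\mu,\qquad v_0=\alpha^\mu f_\mu .
\]
In particular $v\in S^0$ is localized.
\end{lemma}

\begin{proof}
The symbol of $U_a^A(t)$ is
\[
\int w_\gamma(am)\otimes\cP_A\big((t,x)+a\gamma\big)e^{\im a\xi\cdot n_\gamma}\,d\gamma ,
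\]
and it is defined for every $x\in\R^3$.
Differentiate the transport equation for $\cP_A((t,x)+a\gamma)$ with respect to $(a,t,x)$.
Since transports are unitary, each derivative is bounded by a power of $1+|\gamma|$.
The $n$-th derivative in $a$ at $a=0$ is a combination of monomials of weight $n$.
Furthermore, $\cP_A-1$ vanishes unless $\langle x\rangle\lesssim1+|\gamma|$.
By Taylor's formula and \eqref{moments}, the symbol therefore equals
\begin{equation}\label{uexp}
\sum_{|M|\le l}a^{|M|}\phi_M(a\xi,am)\otimes M[A]+e_l .
\end{equation}
Here the $\phi_M$ are smooth on $\T^3\times[0,\varepsilon_0]$, the term of weight $0$ is $u$, and
\[
|\partial_{t,x}^{\bi}\partial_\xi^{\bj}e_l|\lesssim a^{l+1+|\bj|}\langle x\rangle^{-K}.
\]

By Lemma \ref{lem:coef}, $a^{|M|-1}\phi_M$ is a coefficient of order $1-|M|$ for $|M|\ge1$, and it vanishes at $a=0$ if $|M|\ge2$.
For $l\ge1$ we have $e_l/a\in S^{-l}$, with value $0$ at $a=0$.
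Since $u(0,0)=1$, the function $(u-1)/\varrho$ is smooth on $\mathbb B$, so $h^{(0)}$ is a coefficient of order $1$.
The displacement along $\gamma$ is $(\theta,-n_\gamma)$.
Hence the term of weight one in \eqref{uexp} is
\[
-\im\tau\,u\otimes A_0+a\sum_j\partial_{k_j}u\otimes A_j ,
\]
and (M2) gives the formula for $h_0$.

The same argument applies after differentiation in the direction $f$.
It also applies to $U_a^A(t)^*$, which is a sum over the reversed paths.
Thus the symbol of $U_a^A(t)^*$ has an expansion of order $0$ and equals $1$ at $a=0$.
The assertions on $v$ follow from $V_a=U_a^A(t)^*\Op_a(\partial_sh^{A+sf}|_{s=0})$.
\end{proof}

\begin{lemma}\label{lem:U}
We have $\cU^A(t,s)\in\fB$.
\end{lemma}

\begin{proof}
Let $\psi(t)=\cU_0^A(t,s)\psi$ with $\psi\in H^2$.
Then, in $L^2$,
\[
\psi(t+\tau)=\psi(t)-\im\tau H^A(t)\psi(t)+O(\tau^2\|\psi\|_{H^2}).
\]
Lemma \ref{lem:shannon}, applied to $h$, gives
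\[
\|U_a^A(t)\I_a^*\psi(t)-\I_a^*\psi(t+\tau)\|\lesssim_ma^2\|\psi\|_{H^2}.
\]
The steps are unitary, so these errors add.
For $t\ge s$ we obtain
\[
\big\|\big(\cU_a^A(t,s)\I_a^*-\I_a^*\cU_0^A(t,s)\big)\Lambda^{-1}\big\|\lesssim_ma .
\]
Multiplying the difference by the two inverse propagators gives the same bound with $t$ and $s$ exchanged.
We conclude using $\|(\I_a\I_a^*-1)\Lambda^{-1}\|\lesssim a^2$ and $\cU^A(t,s)^*=\cU^A(s,t)$.
\end{proof}

We measure the failure of a symbol to be transported by the dynamics through
\[
\cE(q)=\im\,\mathsf dq+q^+\#h-h\#q .
\]
For $a>0$ this equals $\im\tau^{-1}\big(q^+\#(1-\im\tau h)-(1-\im\tau h)\#q\big)$.
Hence
\begin{equation}\label{leibniz}
\cE(q\#r)=q^+\#\cE(r)+\cE(q)\#r ,
\end{equation}
which is the ordinary Leibniz rule when $a=0$.

\begin{lemma}\label{lem:formal}
There is a formal symbol $p$ of order $0$ with $p\#p=p$, $\cE(p)=0$ and $\Op_a(p^{(0)})=P_a$.
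Its terms at $a=0$ do not depend on the model.
\end{lemma}

\begin{proof}
Write $h^{(0)}=\lambda_a\phi$ with $\phi$ smooth on $\mathbb B$.
On the face $r=0$ the eigenvalues of $\phi$ are $\pm1$, by (M2).
Elsewhere, an eigenvalue $e^{-\im\zeta}$ of $u$ corresponds to an eigenvalue of $\phi$ with real part $\sin\zeta/(\theta\varrho)$, which is nonzero by (M3).
So the spectrum of $\phi$ avoids the imaginary axis on all of $\mathbb B$.
The spectral projection $\Pi$ of $\phi$ for the left half plane is therefore smooth on $\mathbb B$, and it is the symbol of $P_a$.
We set $p^{(0)}=\Pi$.

For a matrix $y$ put $y_{\rm d}=\Pi y\Pi+(1-\Pi)y(1-\Pi)$ and $y_{\rm o}=y-y_{\rm d}$.
The two blocks of $\phi$ have disjoint spectra.
Hence $[\phi,\,\cdot\,]$ is invertible on off-diagonal matrices, and its inverse is smooth on $\mathbb B$.

Let $n\ge1$, and suppose that $q=p^{(0)}+\dots+p^{(n-1)}$ has been chosen so that
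\[
G=q\#q-q\qquad\text{and}\qquad E=\cE(q)
\]
have no terms of weight less than $n$.
This is true for $n=1$.
Adding $p^{(n)}$ to $q$ removes the terms of weight $n$ if
\begin{equation}\label{rec}
(2\Pi-1)p^{(n)}_{\rm d}=-G^{(n)},\qquad[h^{(0)},p^{(n)}]=E^{(n)} .
\end{equation}
The terms of weight $n$ in $q\#G=G\#q$ show that $G^{(n)}$ commutes with $\Pi$.
So the first equation is solved by $p_{\rm d}^{(n)}=(1-2\Pi)G^{(n)}$.

By \eqref{leibniz}, we have $\cE(G)=q^+\#E+E\#q-E$.
The terms of weight $n$ in this identity give
\[
[G^{(n)},h^{(0)}]=(2\Pi-1)E_{\rm d}^{(n)} .
\]
This is exactly the diagonal part of the second equation in \eqref{rec}.
Its off-diagonal part determines $p_{\rm o}^{(n)}$.
The coefficients of $G^{(n)}$ have order $-n$ and those of $E^{(n)}$ have order $1-n$, so those of $p^{(n)}$ have order $-n$.
At $a=0$ the recursion involves only $h_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sea}]
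Take $p$ from Lemma \ref{lem:formal}.
The symbol $\cE(\bar p)$ has an expansion of order $1$ with no terms of weight at most $8$.
It is therefore localized and belongs to $S^{-8}$.
Put $E_a(t)=\Op_a(\cE(\bar p)(t))$.
By Lemmas \ref{lem:norm} and \ref{lem:shannon},
\[
\|E_a(t)\|_1\lesssim m^{-5},\qquad E(t)\in\fT,\qquad\|\Lambda E_0(t)\Lambda\|_1+\|\partial_tE_0(t)\|_1\lesssim1 .
\]
Before and after the support of $A$ we have $\bar p=\Pi$.
Hence $E_a(t)=0$ outside a bounded interval, and $R_a(t)=0$ at early times.

For $a>0$, the relation $P_a^A(t+\tau)U_a^A(t)=U_a^A(t)P_a^A(t)$ gives
\[
R_a(t+\tau)U_a^A(t)-U_a^A(t)R_a(t)=\im\tau E_a(t).
\]
For $a=0$ we have $\partial_tR_0+\im[H^A,R_0]=\im E_0$.
Thus
\begin{align*}
R_a(t)&=\im\tau\sum_{s\in\tau\Z,\ s<t}\cU_a^A(t,s+\tau)E_a(s)\cU_a^A(s,t),\\
R_0(t)&=\im\int_{-\infty}^t\cU_0^A(t,s)E_0(s)\cU_0^A(s,t)\,ds .
\end{align*}
Unitarity gives $\|R_a\|_1\lesssim m^{-5}$.
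The assertions on $R_0$ follow from the second formula, since $\cU_0^A$ is bounded on Sobolev spaces.

By Lemma \ref{lem:U} and $\fB\fT\fB\subset\fT$, we may replace each factor in the formula for $\widetilde R_a$ by its continuum version, with an error $O(a)$ in trace norm.
The operator $\cU_0^A(t,s')E_0(s)\cU_0^A(s,t)$ is Lipschitz in $(s,s')$ in trace norm.
So the resulting sum differs from the integral by $O(a)$, and $R(t)\in\fT$.
\end{proof}

We can now define the limit current:
\begin{equation}\label{J}
J^\mu[A](t,x)=\tr_{\C^4}\alpha^\mu\Big(\sum_{n=4}^8\int_{\R^3}p_0^{(n)}(t,x,\xi)\,\frac{d\xi}{(2\pi)^3}+R_0(t;x,x)\Big).
\end{equation}
The integrals converge absolutely.
The kernel of $R_0$ is continuous, because $\Lambda R_0\Lambda$ is bounded and the point mass at $x$ depends continuously on $x$ in $H^{-2}$.
Equivalently, \eqref{J} is the coincidence limit obtained after subtracting the kernel of $\Op_0(p^{(0)}+\dots+p^{(3)})$ from that of $P_0^A(t)$.
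It does not depend on the model.

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1: convergence.}
The symbol $y=v\#\bar p$ has an expansion $\sum_{n\ge1}y^{(n)}$ of order $1$, in which each monomial contains $f$ exactly once.
Put $y'=y-y^{(1)}-\dots-y^{(4)}$.
Then $y'\in S^{-4}$ is localized, and
\[
y_0'=\alpha^\mu f_\mu\,(p_0^{(4)}+\dots+p_0^{(8)}).
\]
By \eqref{Jsum},
\begin{equation}\label{split}
J_a[A](f)=\sum_{n=0}^3\tau\sum_t\Tr\Op_a(y^{(n+1)})+\tau\sum_t\Tr\Op_a(y')+\tau\sum_t\Tr(V_aR_a).
\end{equation}

The second and third terms are $\lesssim1/m$, by Lemma \ref{lem:norm} and Proposition \ref{prop:sea}.
The same holds for their continuum versions, whose sum is $\langle J[A],f\rangle$.
By \eqref{trace}, \eqref{S1} and \eqref{S2}, the second term differs from its continuum version by at most a constant times
\[
a+\int_{|\xi|\le1/a}a\lambda_0^{-3}\,d\xi+\int_{|\xi|>1/a}\lambda_0^{-4}\,d\xi\lesssim a(1+|\log a|).
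\]
The first summand here accounts for the Riemann sum in $(t,x)$.
Since $V\in\fB$ and $R\in\fT$, and $\Tr(V_0R_0)$ is Lipschitz in $t$, the third term differs from its continuum version by $\lesssim_ma$.

In the first term of \eqref{split}, a coefficient of $y^{(n+1)}$ has the form \eqref{coef} with $d=-n$.
Its integral is
\[
\int_{\T_a}\tr c_a\,\frac{d\xi}{(2\pi)^3}=a^{n-3}\Phi(am),\qquad\Phi(\varepsilon)=\int_{\T^3}\varrho^{-n}\tr\phi\,\frac{dk}{(2\pi)^3}.
\]
The function $\Phi$ is bounded for $n\le2$.
For $n=3$, let $\phi_*(k/|k|)$ be the value of $\phi$ at $r=0$, $\omega=(k/|k|,0)$.
Near the origin,
\[
\varrho^{-3}\phi=r^{-3}\big(\phi_*(k/|k|)+O(r+\varepsilon/r)\big).
\]
Therefore
\begin{equation}\label{log}
\Phi(\varepsilon)=\frac{\log(1/\varepsilon)}{(2\pi)^3}\int_{S^2}\tr\phi_*+O(1).
\end{equation}
The function $\phi_*$ is determined by the coefficient at $a=0$, so it does not depend on the model.

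Each monomial in $y^{(n+1)}$ is smooth and compactly supported.
By Poisson summation, its Riemann sum over $\tau\Z\times a\Z^3$ differs from its integral by $O(a^4)$.
The coefficients are $O(a^{-3})$, so the total error is $\lesssim a\le1/m$.
Integrating by parts and using cyclicity of the trace, we write the resulting integral as $\langle L_{a,m}^{(n)}[A],f\rangle$.
Here $L_{a,m}^{(n)}$ is a combination of monomials of weight $n$, with scalar coefficients of the form $a^{n-3}\Phi(am)$.
With $L_a=\sum_{n\le3}L_{a,m}^{(n)}$, we have proved \eqref{main1} and the uniform bound
\begin{equation}\label{unif}
\big|J_a[A](f)-\langle L_a[A],f\rangle\big|+\big|\langle J[A],f\rangle\big|\lesssim1/m .
\end{equation}

\emph{Step 2: the form of the counterterm.}
Fix $(a,m)$ and apply \eqref{unif} with the parameters $(\delta a,m/\delta)$, where $0<\delta\le1$.
The product of spacing and mass is unchanged.
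Displaying the mass in the notation, we get
\begin{equation}\label{scale}
J_{\delta a,m/\delta}[A](f)=\sum_{n=0}^3\delta^{n-3}\langle L_{a,m}^{(n)}[A],f\rangle+O(\delta)\qquad(\delta\to0).
\end{equation}
From \eqref{step} we have $U_a^{A^g}(t)=g(t+\tau)U_a^A(t)g(t)^{-1}$, and hence $S_a[A^g]=S_a[A]$.
So the left side of \eqref{scale} is invariant under $(A,f)\mapsto(A^g,gfg^{-1})$ and vanishes for $f=\nabla\varphi$.
It is also real.
An asymptotic expansion is unique, so each term on the right has these three properties.
In particular,
\begin{equation}\label{cons}
\nabla_\mu L_a^\mu[A]=0 .
\end{equation}
Lemma \ref{lem:gauge} now gives \eqref{L}.
By reality we may replace the coefficients by their real parts.
Their sizes follow from the bounds on $\Phi$ and from \eqref{log}.

\emph{Step 3: identification of the limit.}
Expand the Hadamard coefficients $\mathsf v_k$ at the diagonal.
In the equal-time kernel $\mathcal K^A(t;x,x-z)$, a monomial of weight $n$ is accompanied by a factor $O(|z|^{n-3}|\log|z||)$.
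Thus
\[
\mathcal K^A(t;x,x-z)=\sum_{|M|\le3}k_M(z)\otimes M[A](t,x)+o(1)\qquad(z\to0),
\]
with $k_M$ independent of $A$.
For $z\ne0$, the kernel of $\Op_0(p^{(0)}+\dots+p^{(3)})$ has the same form.
Hence $J_H^\mu-J^\mu$ is a pointwise limit of scalar combinations of monomials of weight at most $3$.
These combinations form a finite dimensional space, so
\[
J_H-J=\sum_{n=0}^3\Delta^{(n)},
\]
where $\Delta^{(n)}$ is such a combination of weight $n$.

By dilation, $\langle J[A_\delta],f_\delta\rangle$ for the mass $m$ equals $\langle J[A],f\rangle$ for the mass $m/\delta$.
By \eqref{unif} it is $O(\delta)$.
Therefore
\[
\langle J_H[A_\delta],f_\delta\rangle=\sum_{n=0}^3\delta^{n-3}\langle\Delta^{(n)}[A],f\rangle+O(\delta).
\]
As in Step 2, each $\Delta^{(n)}$ inherits gauge and Lorentz covariance from $J_H$.
By Lemma \ref{lem:gauge}, $J_H-J$ is then a Lorentz covariant linear function of $1$, $F$ and $\nabla F$.
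The vector representation occurs in neither of the first two.
In view of the Bianchi identity it occurs exactly once in $\nabla F$, namely as $\nabla_\nu F^{\nu\mu}$.
Hence $J^\mu=J_H^\mu+c\nabla_\nu F^{\nu\mu}$.
The pairing of $\nabla_\nu F^{\nu\mu}$ with $f$ is unchanged under $(A,f)\mapsto(A_\delta,f_\delta)$, which gives the uniqueness of $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
Wilson's Hamiltonian is covariant under the cubic group, including inversion.
By \eqref{scale} so is $L_a$, and we may average its coefficients over this group.
What remains is
\[
L_a^0=\rho+z_1\nabla_jF^{j0},\qquad L_a^j=\kappa F^{0j}+z_2\nabla_0F^{0j}+z_3\nabla_kF^{kj}.
\]
Equation \eqref{cons} forces $\kappa=0$ and $z_1=z_2$.
For $A=0$ and $f=(f_0,0,0,0)$, we have $J_a[0](f)=2\sum_x\int\tr f_0\,dt$, since $\Pi$ has rank $2$.
Hence $\rho=2a^{-3}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:2} and Proposition \ref{prop:D}}\label{sec:p2}

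\begin{proof}[Proof of Theorem \ref{thm:2}]
Since $\bar p(t_+)=\Pi$, we have
\[
S_a[A]P_aS_a[A]^*-P_a=\cU_a^0(0,t_+)R_a(t_+)\cU_a^0(t_+,0).
\]
This family belongs to $\fT$ by Proposition \ref{prop:sea} and Lemma \ref{lem:U}, which proves \eqref{main2}.
Multiplying on the right by $S[A]\in\fB$, we also obtain
\begin{equation}\label{comm}
[S[A],P]\in\fT,\qquad\|[S_a[A],P_a]\|_1\lesssim m^{-5}.
\end{equation}

Let $A_s$, $X_a$ and $Y_a$ be as in \eqref{XY}, and put $G_a(s)=S_a[A]^*S_a[A_s]$.
Then $G_a(0)=1$ and $\partial_sG_a=-\im G_aX_a$.
The operator $Y_a$ is unitary and commutes with $P_a$, and
\[
\partial_s(P_aG_aP_aY_a^*)=-\im P_aG_a(1-P_a)X_aP_aY_a^* .
\]
Since $P_aG_a(1-P_a)=-P_a[G_a,P_a]$, integration gives, for all $a\ge0$,
\begin{equation}\label{K}
P_aG_a(2)P_aY_a(2)^*=P_a+K_a,\qquad K_a=\im\int_0^2P_a[G_a,P_a]X_aP_aY_a^*\,ds .
\end{equation}
By \eqref{comm}, $K_a$ is of trace class.
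In particular, the determinant in \eqref{Z0} exists and equals $\det(1+K_0)$.
For $a>0$ the operator $X_a$ is of trace class, and $\partial_s\log\det Y_a=-\im\Tr(P_aX_a)$.
Hence
\begin{equation}\label{Za}
Z_a[A,A']=\det(1+K_a)\exp\Big(-\im\int_0^2J_a[A_s](\partial_sA_s)\,ds\Big).
\end{equation}
This identity does not require $Z_a$ to be nonzero along the path.

We claim that $K\in\fT$.
All the following bounds are uniform in $s$.
By \eqref{X}, $X_a$ is $\tau$ times a sum of operators $\Theta_a^*V_a\Theta_a$, which belong to $\fB$.
The operator $X_0$ is the corresponding integral, and its integrand is Lipschitz in $t$ as a map from $H^2$ to $L^2$.
Since these operators are self-adjoint, it follows that $X\in\fB$.
The $n$-th term of the Dyson series for $Y$ satisfies the bounds defining $\fB$ with a constant $nC^n/n!$.
So $Y\in\fB$.
Finally, $[G,P]\in\fT$ by \eqref{comm}.
The claim now follows from \eqref{K}.

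The Fredholm determinant is Lipschitz on bounded sets of trace class operators, and $\det(1+K_a)=\det(1+\widetilde K_a)$.
Therefore
\[
\det(1+K_a)=\det(1+K_0)+O(a).
\]
By Theorem \ref{thm:1} and the definition of $W_a$,
\[
\int_0^2J_a[A_s](\partial_sA_s)\,ds=W_a[A']-W_a[A]+\int_0^2\langle J[A_s],\partial_sA_s\rangle\,ds+O(a|\log a|).
\]
Inserting these two estimates in \eqref{Za} proves \eqref{main3}.

It remains to prove the statements on $W_a$.
Formulas \eqref{K} and \eqref{Za} hold for every polygonal path $A_s$.
For a closed path the left side of \eqref{Za} is $1$.
Also $\|K_a\|_1\lesssim m^{-5}$, by \eqref{comm} and the bound $\|X_a\|\lesssim1$ that follows from \eqref{X}.
Put
\[
\ell_n=\oint\langle L_{a,m}^{(n)}[A_s],\partial_sA_s\rangle\,ds .
\]
Using the parameters $(\delta a,m/\delta)$ and \eqref{scale}, we find that
\[
\exp\Big(-\im\sum_{n=0}^3\delta^{n-3}\ell_n\Big)\to1\qquad(\delta\to0).
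\]
This forces $\ell_0=\ell_1=\ell_2=0$ and $\ell_3\in2\pi\Z$.
Contracting the path to a point shows that $\ell_3=0$.
So the integral of $L_a$ is independent of the path, and $L_a$ is the derivative of $W_a$.
Along the curve $s\mapsto A^{\exp(\im s\varphi)}$ the velocity is $-\nabla\varphi$.
By \eqref{cons}, $W_a$ is constant on this curve.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
The trigonometric polynomials $\det(u(k,am)\pm1)$ do not vanish at $k=0$.
Hence $\pm1$ are not eigenvalues of the operator $U_a^0$.

Let $\Gamma$ be multiplication by $(-1)^{x_1/a}$.
Each step changes $x_1$ by $\pm a$, so $\Gamma U_a^A(t)\Gamma=-U_a^A(t)$ for every $A$.
It follows that
\[
\Gamma P_a\Gamma=1-P_a,\qquad\Gamma S_a[A]\Gamma=S_a[A].
\]
The finite rank operator $X$ on the left of \eqref{X} thus commutes with $\Gamma$.
Consequently $\Tr(P_aX)=\Tr((1-P_a)X)$, and
\[
J_a[A](f)=\frac12\Tr X=\frac12\sum_t\Tr\big(\im U_a^A(t)^*\partial_sU_a^{A+sf}(t)\big|_{s=0}\big).
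\]
The last trace is additive over the factors of $U_a^A(t)$.
The mass factor does not depend on $s$.
The $j$-th shift contributes a multiple of $\Tr(T_j\partial_sT_j^*+T_j^*\partial_sT_j)=0$, because the projections $(1\pm\alpha^j)/2$ have equal rank.
The factor $Q$ contributes $4\sum_x\int_t^{t+\tau}\tr f_0\,dt'$.
Summation over $t$ finishes the proof.
\end{proof}

\end{document}
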